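\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sQ}{{\mathbb Q}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\spec}{{\rm spec}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\qed}{\rule{1ex}{1ex}}
\begin{document}
\title{Periodic limit operators and the essential spectrum of
random band operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that the boundary of the essential spectrum of a
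non-self-adjoint random band operator lies in the closure of the
spectra of its periodic limit operators. This holds for all such
operators on $l^p(\sZ, \sC^m)$ and, in every dimension, for complex
symmetric operators with a random potential. For two large classes
we obtain the whole spectrum in this way. For general band operators
on $\sZ^2$ the statement is false, and even the spectral radius is
not computable.
\end{abstract}

\section{Introduction} \label{s1}
Fix $1 < p < \infty$ and positive integers $d, \, m, \, R$. We
identify operators on $l^p(\sZ^d, \sC^m)$ with their matrices, whose
entries are $m \times m$ blocks. We write $|x|$ for the maximum norm
of $x \in \sZ^d$, $V_x$ for the shift $(V_x u)_y := u_{y-x}$, and
$\varrho$ for the spectral radius.

A {\em letter} is a matrix $s = (s_{xy})_{x, y \in \sZ^d}$ with
$s_{xy} = 0$ unless $|x|, \, |y| \le R$, and an {\em alphabet} is a
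non-empty compact set $\cS$ of letters. Each {\em configuration}
$\omega : \sZ^d \to \cS$ defines a band operator
\[
A(\omega) := \sum_{x \in \sZ^d} V_x \, \omega_x \, V_{-x}.
\]
The usual random band matrices, among them the Anderson and the
Hatano--Nelson model, have this form. Following Davies \cite{Dav},
we call $A = A(\omega)$ {\em pseudo-ergodic} if the translates of
$\omega$ are dense in $\cS^{\sZ^d}$. This happens almost surely if
the letters are drawn independently from a distribution with support
$\cS$.

The {\em limit operators} of a band operator $A$ are the entrywise
limits of sequences $V_{-x(n)} A V_{x(n)}$ with $|x(n)| \to \infty$.
The operator $A$ is Fredholm if and only if its limit operators are
invertible with uniformly bounded inverses (\cite{RRS}, Theorem
2.2.1). If $A$ is pseudo-ergodic, then its limit operators are
exactly the operators $A(\omega)$ with $\omega \in \cS^{\sZ^d}$, and
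$A$ is one of them. Hence both the spectrum and the essential
spectrum of $A$ are equal to
\[
\Sigma = \Sigma(\cS) := \bigcup_{\omega} \spec A(\omega),
\]
and
\begin{equation} \label{e1}
\sup_\omega \|(A(\omega) - \lambda)^{-1}\| < \infty \quad
\mbox{for every} \; \lambda \notin \Sigma.
\end{equation}

This criterion does not tell how to decide whether a limit operator
is invertible. Rabinovich and Roch, who derive a Fredholm criterion
and an index formula of this kind in \cite{RR}, point out that little
can be said about general limit operators. They evaluate their
formula when the limit operators are periodic, in which case
everything reduces to determinants of finite matrices. So let
\[
\Pi = \Pi(\cS) := \mbox{closure of} \; \bigcup_{\omega \;
\mbox{\scriptsize periodic}} \spec A(\omega),
\]
where periodic means periodic in all $d$ directions. Then $\Pi
\subseteq \Sigma$. Our question is whether the periodic limit
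operators, which are the ones we can compute with, also give an upper
bound for $\Sigma$.

We say that $\cS$ is {\em symmetric with a random potential} if
\[
\cS = \{ s + \mbox{diag} \, (v_1, \ldots, v_m) : s \in \cS_0, \;
v_1, \ldots, v_m \in \cV \}.
\]
Here the diagonal matrix is added to the block $s_{00}$, the alphabet
$\cS_0$ consists of letters with $s^T = s$ (no complex conjugation),
and $\cV \subset \sC$ is a compact set with at least two points. The
basic example is the discrete Laplacian on $\sZ^d$ plus a complex
random potential.

Our principal theorem reads as follows.
\begin{theo} \label{t1}
Suppose that one of the following conditions holds: \\[1mm]
$(a)$ $d = 1$, and $\cS$ is an arbitrary alphabet; \\[1mm]
$(b)$ $d$ is arbitrary, and $\cS$ is symmetric with a random
potential. \\[1mm]
Then
\[
\partial \Sigma \subseteq \Pi \subseteq \Sigma.
\]
Equivalently, let $A$ be pseudo-ergodic, and let $U \subseteq \sC$ be
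a connected open set which meets the spectrum of no periodic operator
$A(\omega)$. If $A - \lambda$ is Fredholm for one $\lambda \in U$,
then it is invertible for all $\lambda \in U$.
\end{theo}
Thus $\Sigma$ is obtained from $\Pi$ by filling some of its {\em
holes}, i.e., some of the bounded components of $\sC \setminus \Pi$.
In particular, $\Sigma = \Pi$ if $\Pi$ has no holes or if $\Sigma$
has no interior points. Degenerate alphabets can have filled holes
(see Section \ref{s5}). The next theorem excludes them in two
situations. For $d = 1$, call $\cS$ {\em regular} if its letters
vanish outside $x, \, y \in \{0, 1\}$ and have invertible blocks
$s_{01}$ and $s_{10}$. This covers block Jacobi matrices with
invertible off-diagonal entries. For $g \in \sR$, let $\cS^g$ arise
from $\cS$ by multiplying each block $s_{xy}$ by $e^{g(x-y)}$, so that
$g$ is the asymmetry parameter of the Hatano--Nelson model.
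\begin{theo} \label{t2}
$(a)$ If $d = 1$ and $\cS$ is regular, then $\Sigma(\cS^g) =
\Pi(\cS^g)$ for all $g$ in a dense $G_\delta$-subset of $\sR$. \\[1mm]
$(b)$ Let $\cS$ be symmetric with a random potential, and let $\cV =
\cV_0 + \{ z : |z| \le \varepsilon \}$ with $\cV_0$ compact and
$\varepsilon > 0$. Then $\Sigma = \Pi$.
\end{theo}
In dimensions $d \ge 2$, Theorem \ref{t1} needs a hypothesis such as
$(b)$.
\begin{theo} \label{t3}
Let $d \ge 2$. \\[1mm]
$(a)$ There is a finite alphabet of matrices with entries $0$ and $1$
for which $\Pi = \{0\}$, whereas $\Sigma$ is the closed unit disc.
\\[1mm]
$(b)$ No algorithm decides, for given $m$ and a given finite alphabet
of such matrices, whether the pseudo-ergodic operators have spectral
radius $0$ or $1$, even if it is known that one of these cases occurs.
\end{theo}

These results have the following background. For self-adjoint random
operators the equality $\Sigma = \Pi$ is classical; see Kunz/Souillard
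\cite{KuS} and Kirsch/Martinelli \cite{KiM}. Its proof rests on the
fact that an approximate eigenvector produces a nearby spectral point.
Without normality, this argument gives only the convergence of
pseudospectra, which is treated by Colbrook \cite{Col}. The spectra
themselves are known for bidiagonal models \cite{TCE}, and upper and
lower bounds for Jacobi operators can be found in \cite{Dav,LiR}.
Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} conjectured the
equality $\Sigma = \Pi$ for the tridiagonal sign matrix of Feinberg
and Zee \cite{FeZ}. Special symmetries of that matrix were used in
\cite{ChD,Hag,ChH} to show that $\Pi$ contains the unit disc and
various larger sets. Lindner and Seidel \cite{LiS} proved that the
uniform bound in the Fredholm criterion is automatic if {\em all}
limit operators are invertible. Theorem \ref{t1} supplies this bound
when only the periodic ones are tested, along a domain of spectral
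parameters.

The nearest general results we know concern products of matrices. For
weighted shifts with matrix weights, Theorem \ref{t1} contains the
formula of Berger and Wang \cite{BeW} for the joint spectral radius,
and that formula enters our proof of case $(a)$. Kassel and Potrie
\cite{KaP} showed that a uniform gap between the eigenvalues of all
periodic products of invertible matrices implies domination. Our proof
of Theorem \ref{t2} $(a)$ is a variant of their argument. Theorem
\ref{t1} assumes neither a uniform gap nor invertible transfer
matrices, and in case $(b)$ there are no transfer matrices of bounded
size. Its proof borrows a principle from statistical mechanics: if
partition functions have no zeros in a domain, then decay of
correlations spreads through that domain. This principle is due to
Dobrushin/Shlosman \cite{DoS}, and we use it in the form developed by
Barvinok, Gamarnik and Regts \cite{Bar,Gam,Reg}. Here the partition
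functions are characteristic polynomials. Theorem \ref{t3} is derived
from the plane-filling tiles of Kari \cite{Kar}.

We do not settle the question of holes completely. It remains open
here whether $\Sigma = \Pi$ for every regular alphabet and for every
symmetric alphabet with a random potential.

In Section \ref{s2} we reduce Theorem \ref{t1} to a subexponential
bound for the inverses of finite periodic matrices. This bound is
proved in Section \ref{s3} for case $(a)$ and in Section \ref{s4} for
case $(b)$. Theorems \ref{t2} and \ref{t3} are the subject of Sections
\ref{s5} and \ref{s6}. The last section draws conclusions on the
spectral radius and the Fredholm index.

\section{Continuation of resolvent kernels} \label{s2}
In this section $d$ and $\cS$ are arbitrary. The letters $C$ and $c$
denote positive constants which may change from line to line. They
never depend on configurations, sites or periods.

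Let $\omega$ be $L$-periodic in each coordinate direction, and let $z
\in \sT^d$. Then $A(\omega)$ acts on the sequences $u$ with $u_{x + L
e_j} = z_j u_x$ for $j = 1, \ldots, d$ by a matrix $A_L(\omega, z)$ of
order $m L^d$. For $z = (1, \ldots, 1)$ we write $A_L(\omega)$ and
speak of a {\em torus matrix}. By Floquet theory, $\spec A(\omega)$ is
the union of the spectra of the matrices $A_L(\omega, z)$. If $z_j^n =
1$ for all $j$, then the eigenvalues of $A_L(\omega, z)$ are
eigenvalues of $A_{nL}(\omega)$. So $\Pi$ is also the closure of the
set of all eigenvalues of torus matrices.

All eigenvalues of $A_L(\omega, z)$ lie in the compact set $\Pi$.
Therefore the function $\lambda \mapsto \log |\det (A_L(\omega, z) -
\lambda)|$ is harmonic on $\sC \setminus \Pi$, and on each compact
subset of $\sC \setminus \Pi$ we have
\begin{equation} \label{e2}
\big| \log |\det (A_L(\omega, z) - \lambda)| \, \big| \le C L^d.
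\end{equation}

For $\lambda \notin \Sigma$, let $G_\omega(x, y; \lambda)$ denote the
blocks of $(A(\omega) - \lambda)^{-1}$. Given $\omega$, $x$ and $n \ge
0$, let $\omega^{x,n}$ be the $(2n+1)$-periodic configuration which
agrees with $\omega$ on the cube $\{ y : |y - x| \le n \}$. For
$\lambda \notin \Pi$, let $G_\omega^n(x, y; \lambda)$ be the block of
\[
(A_{2n+1}(\omega^{x,n}) - \lambda)^{-1}
\]
at the position $(x, y)$, taken modulo $2n+1$.
\begin{lemma} \label{l4}
Each point of $\sC \setminus \Sigma$ is the center of a closed disc $D
\subset \sC \setminus \Sigma$ such that, for all $\lambda \in D$,
\\[1mm]
$(a)$ $\|G_\omega(x, y; \lambda)\| \le C e^{-c|x-y|};$ \\[1mm]
$(b)$ the row sum norm of $(A_L(\omega, z) - \lambda)^{-1}$ is at most
$C;$ \\[1mm]
$(c)$ $\|G_\omega^n(x, y; \lambda) - G_\omega(x, y; \lambda)\| \le C
e^{-cn}$ whenever $n \ge |x-y|$.
\end{lemma}
{\bf Proof.} By (\ref{e1}) and the Neumann series, the resolvents are
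uniformly bounded on a disc $D$. If $f : \sZ^d \to \sR$ is bounded
with Lipschitz constant 1, then $\|e^{tf} A(\omega) e^{-tf} -
A(\omega)\| \le Ct$ for $0 < t \le 1$. For a small fixed $t$, the
operators $e^{tf} (A(\omega) - \lambda)^{-1} e^{-tf}$ are therefore
uniformly bounded. The choice $f(x') = \min \{ |x' - y|, |x - y| \}$
gives $(a)$.

By $(a)$, the kernel $G_\omega$ also inverts $A(\omega) - \lambda$ on
$l^\infty$, with a uniform bound. Restriction to quasi-periodic
sequences gives $(b)$. It also gives
\[
G_\omega^n(x, y; \lambda) = \sum_{k \in \sZ^d} G_{\omega^{x,n}}
(x, y + (2n+1)k; \lambda).
\]
For $n \ge |x-y|$ we have $|y + (2n+1)k - x| \ge (n+1)|k|$, so the
terms with $k \neq 0$ contribute at most $Ce^{-cn}$. The rows of
$A(\omega) - A(\omega^{x,n})$ at distance at most $n - R$ from $x$
vanish. By the resolvent identity and $(a)$, the term with $k = 0$
thus differs from $G_\omega(x, y; \lambda)$ by at most $Ce^{-cn}$.
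\hfill \qed \\[3mm]
Assertion $(a)$ shows in passing that $\Sigma$ does not depend on $p$.
The next lemma is a standard form of the propagation of smallness.
\begin{lemma} \label{l5}
Let $U \subseteq \sC$ be open and connected, $D \subset U$ a closed
disc and $K \subset U$ compact. There are a compact set $K'$ with $D
\cup K \subseteq K' \subset U$ and constants $C$ and $\theta \in (0,
1)$ such that every harmonic function $f : U \to \sC$ with $|f| \le a$
on $D$ and $|f| \le b$ on $K'$ satisfies
\[
|f| \le C a^\theta b^{1 - \theta} \quad \mbox{on} \; K.
\]
\end{lemma}
{\bf Proof.} We can assume $a \le b$. For holomorphic $f$, apply
Hadamard's three circles theorem along finitely many chains of discs
leading from $D$ to $K$. If $f$ is real and harmonic, then $\partial f
/ \partial \lambda$ is holomorphic. It is bounded by $Ca$ on a smaller
disc, and by $Cb$ on any given compact set in the interior of $K'$.
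Apply the holomorphic case to it on a compact set which contains paths
of bounded length from the center of $D$ to all points of $K$, and
integrate along these paths. For complex $f$, treat the real and
imaginary parts separately. \hfill \qed \\[3mm]
From here to the end of Section \ref{s4}, let $U$ be a component of
$\sC \setminus \Pi$ which is not contained in $\Sigma$, and let $D
\subset U$ be a disc as in Lemma \ref{l4}. To prove Theorem \ref{t1}
we have to show that $U \cap \Sigma = \emptyset$.
\begin{prop} \label{p6}
Suppose that, for each compact set $K \subset U$ and each $\varepsilon
> 0$, there is a constant $C$ such that all entries of all matrices
\[
(A_L(\omega) - \lambda)^{-1}, \qquad L \; \mbox{odd}, \quad \omega \;
\mbox{$L$-periodic}, \quad \lambda \in K,
\]
are bounded by $C e^{\varepsilon L}$. Then $U \cap \Sigma =
\emptyset$.
\end{prop}
{\bf Proof.} Let $\omega$ be any configuration, let $x, \, y \in
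\sZ^d$, and put $n_0 := |x - y|$. The functions $f_n := G_\omega^n(x,
y; \cdot)$ with $n \ge n_0$ are holomorphic on $U$. By Lemma \ref{l4},
\begin{equation} \label{e3}
\|f_{n_0}\| \le C e^{-c n_0} \quad \mbox{and} \quad
\|f_{n+1} - f_n\| \le C e^{-cn}
\end{equation}
on $D$. Let $K \subset U$ be compact, and take $K'$ and $\theta$ from
Lemma \ref{l5}. By hypothesis, $\|f_n\| \le C_\varepsilon
e^{\varepsilon n}$ on $K'$ for every $\varepsilon > 0$. Choosing
$\varepsilon = c \theta / 2$, we conclude from Lemma \ref{l5} that
(\ref{e3}) holds on $K$ as well, with new constants.

Hence $f_n$ converges on $U$ to a holomorphic function $F(x, y;
\cdot)$, and
\[
\|F(x, y; \lambda)\| \le C e^{-c|x-y|} \quad \mbox{for} \; \lambda
\in K.
\]
So the kernel $F(\lambda)$ defines a bounded operator on $l^p$ for
each $\lambda \in U$. On $D$ it coincides with $G_\omega$. Each entry
of the identities
\[
(A(\omega) - \lambda) F(\lambda) = F(\lambda) (A(\omega) - \lambda) = I
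\]
is a relation between finitely many holomorphic functions. These
identities hold on $D$, hence on $U$. Thus $A(\omega) - \lambda$ is
invertible for all $\omega$ and all $\lambda \in U$. \hfill \qed
\\[3mm]
Cramer's rule and (\ref{e2}) bound the entries in question only by
$e^{CL^d}$. The task of the next two sections is to improve this to
$e^{o(L)}$.

\section{The spectrum of random band operators on $\sZ$} \label{s3}
Let $d = 1$. We group $2R$ consecutive sites into one site, and the
letters at the positions $R, \ldots, 3R - 1$ into one letter. This
increases $m$, but it changes neither the family of the operators
$A(\omega)$ nor the subfamily of the periodic ones. So we can assume
that all letters vanish outside $x, \, y \in \{0, 1\}$.

For a word $w = w_0 \ldots w_{L-1}$ of length $|w| = L$ over $\cS$,
let $A(w, z)$ be the matrix $A_L(\omega, z)$ of its periodic extension
$\omega$. Set
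\[
h(w, z) := \log |\det (A(w, z) - \lambda)|, \qquad h(w) := h(w, 1),
\]
and $h(\emptyset) := 0$ for the empty word. The value $h(w)$ is
invariant under cyclic rotations of $w$. We first show that $h$ is
almost additive on all of $U$.
\begin{lemma} \label{l7}
For each $\lambda \in U$ there are $C_0$ and $\theta \in (0, 1)$ such
that, whenever a word $w$ of length $L$ is a concatenation $u_1 \ldots
u_k$ of non-empty words and $z \in \sT$,
\[
\Big| h(w, z) - \sum_{i=1}^k h(u_i) \Big| \le C_0 \, k^\theta
L^{1 - \theta}.
\]
\end{lemma}
{\bf Proof.} The difference on the left is a harmonic function on $U$.
By (\ref{e2}) it is $O(L)$ on compact sets. In view of Lemma \ref{l5},
it suffices to show that it is $O(k)$ on $D$. Put $X := A(w, z) -
\lambda$, and let $Y$ be the direct sum of the matrices $A(u_i, 1) -
\lambda$. Only the last letters of the words $u_i$ contribute
differently to $X$ and to $Y$, whence $\mbox{rank} \, (X - Y) \le
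4mk$. For $\lambda \in D$, the matrices $X$ and $Y$ and their inverses
are uniformly bounded by Lemma \ref{l4} $(b)$. So $Y^{-1}X$ and
$X^{-1}Y$ have bounded eigenvalues, at most $4mk$ of which differ from
1. Thus $C^{-k} \le |\det X / \det Y| \le C^k$. \hfill \qed \\[3mm]
Next we write determinants and cofactors in terms of products of
matrices of a fixed size. Since the off-diagonal blocks may be
singular, we use the transfer matrices that come from the Laplace
expansion. Fix $\lambda \in U$, put $N := 2m$, and set
\begin{equation} \label{e4}
F_s := \begin{pmatrix} s_{00} - \lambda & I \\ -s_{10} & 0
\end{pmatrix}, \qquad
H_s := \begin{pmatrix} s_{01} & 0 \\ -s_{11} & I \end{pmatrix}.
\end{equation}
The equation $(A(\omega) - \lambda) u = f$ is equivalent to the first
order system
\begin{equation} \label{e5}
F_{\omega_x} \xi_x + H_{\omega_x} \xi_{x+1} = \binom{f_x}{0}, \qquad
\xi_x = \binom{u_x}{q_x},
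\end{equation}
whose second line defines $q_{x+1}$ in terms of $u$. Let $\hat{A}(w,
z)$ be the matrix of the left-hand side of (\ref{e5}) for $x = 0,
\ldots, L-1$, with $\xi_L = z \xi_0$. Eliminating $q$ shows that
$|\det \hat{A}(w, z)| = e^{h(w, z)}$ and that $(A(w, z) -
\lambda)^{-1}$ is a submatrix of $\hat{A}(w, z)^{-1}$.

For $I \subseteq \{1, \ldots, N\}$, let $e_I$ be the wedge product of
the standard basis vectors of $\sC^N$ with indices in $I$, in
increasing order. Put $\vol := e_{\{1, \ldots, N\}}$, and let $e^I :=
\pm e_{I^c}$, the sign being fixed by $e_I \wedge e^I = \vol$. Let
$W_0, W_1, \ldots$ be copies of $\sC^N$. The suffix $[x]$ will
indicate the copy $W_x$. The $N$ rows of the matrix $(F_s \;\, H_s)$
are vectors in $W_0 \oplus W_1$, and their wedge product has a unique
expansion
\[
\sum_{|I| = |J|} M_s(I, J) \; e^I[0] \wedge e_J[1].
\]
Setting $M_s(I, J) := 0$ for $|I| \neq |J|$, we obtain uniformly
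bounded matrices $M_s$ of order $2^N$. For a word $w$, put $M_w :=
M_{w_0} \cdots M_{w_{L-1}}$, and let $M_\emptyset$ be the identity.
\begin{lemma} \label{l8}
Let $w$ be a non-empty word. \\[1mm]
$(a)$ $\varrho(M_w) \le \max_{z \in \sT} e^{h(w, z)}$. \\[1mm]
$(b)$ If $|w| \ge 2$, then each entry of $(A(w, 1) - \lambda)^{-1}$ is
bounded by
\[
C e^{-h(w)} \|M_u\| \, \|M_v\|,
\]
where $u$ and $v$ are the, possibly empty, words which remain after
one or two suitable letters have been removed from the cyclic word
$w$.
\end{lemma}
{\bf Proof.} For $x = 0, \ldots, L-1$, regard the rows of $(F_{w_x}
\;\, H_{w_x})$ as vectors in $W_x \oplus W_{x+1}$, and form the wedge
product of all these rows. The product $e_J \wedge e^I$ is a non-zero
form of degree $N$ only if $I = J$, and then it equals $\vol$. So the
part of the wedge product which has degree $N$ in each of the {\em
interior} copies $W_1, \ldots, W_{L-1}$ is
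\begin{equation} \label{e6}
\sum_{I, J} M_w(I, J) \; e^I[0] \wedge \vol[1] \wedge \ldots \wedge
\vol[L-1] \wedge e_J[L].
\end{equation}
$(a)$ The determinant of $\hat{A}(w, z)$ is obtained from (\ref{e6})
by identifying the basis vectors of $W_L$ with $z$ times those of
$W_0$. Since $N$ is even, we get
\[
\det \hat{A}(w, z) = \sum_I (-z)^{|I|} M_w(I, I) = \sum_{j=0}^N
(-z)^j \, \tr M_w^{(j)},
\]
where $M_w^{(j)}$ is the diagonal block of $M_w$ belonging to the sets
with $j$ elements. Apply this to the $n$-fold repetition $w^n$. The
matrix $A(w^n, z)$ is similar to the direct sum of the matrices $A(w,
\zeta)$ with $\zeta^n = z$. Hence, by Cauchy's estimate,
\[
|\tr (M_w^{(j)})^n| \le \max_{z \in \sT} e^{h(w^n, z)} \le
\Big( \max_{\zeta \in \sT} e^{h(w, \zeta)} \Big)^n.
\]
Since $\varrho(X) = \limsup |\tr X^n|^{1/n}$ for every matrix $X$,
assertion $(a)$ follows. \\[1mm]
$(b)$ An entry of $\hat{A}(w, 1)^{-1}$ is equal to $1 / \det
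\hat{A}(w, 1)$ times the determinant which arises when one row, in the
$i$th block row say, is replaced by a basis vector, of $W_j$ say.
Remove the positions $i$ and $j$ from the cycle $\sZ / L\sZ$. There
remain at most two arcs, which carry words $u$ and $v$. None of the
copies $W_i, \, W_{i+1}, \, W_j, \, W_{j+1}$ is interior to an arc. So
an interior copy of an arc occurs only in rows which belong to this
arc, and the arc contributes to the determinant only through its
expression (\ref{e6}). There are at most $2N$ further rows. They are
bounded and involve at most four copies. Thus the determinant is a sum
of a bounded number of terms, each of modulus at most $C \|M_u\| \,
\|M_v\|$. \hfill \qed \\[3mm]
We now use the theorem of Berger and Wang \cite{BeW}. It states that,
for a bounded set $\cM$ of complex square matrices and the sets
$\cM^k$ of all products of $k$ of its elements,
\[
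\lim_{k \to \infty} \, \sup_{X \in \cM^k} \|X\|^{1/k} =
\limsup_{k \to \infty} \, \sup_{X \in \cM^k} \varrho(X)^{1/k}.
\]
\begin{lemma} \label{l9}
For each $\lambda \in U$ and each $\varepsilon > 0$ there is a $C$
such that $\|M_w\| \le C e^{h(w) + \varepsilon |w|}$ for all words
$w$.
\end{lemma}
{\bf Proof.} Fix $n$, and consider the bounded set $\cM := \{
e^{-h(u)} M_u : |u| = n \}$. By Lemmas \ref{l7} and \ref{l8} $(a)$,
each matrix in $\cM^k$ has spectral radius at most $\exp (C_0 k n^{1 -
\theta})$. By the Berger--Wang theorem, its norm is at most $C_n \exp
(2 C_0 k n^{1 - \theta})$ with $C_n$ independent of $k$.

Write $w = u_1 \ldots u_k r$ with $|u_i| = n$ and $|r| < n$. Both
$\|M_r\|$ and $|h(r)|$ are bounded in terms of $n$, and Lemma \ref{l7}
gives
\[
\sum_{i=1}^k h(u_i) \le h(w) + |h(r)| + C_0 (k+1) n^{1 - \theta}.
\]
Since $kn \le |w|$, we arrive at $\|M_w\| \le C_n' \exp (h(w) + 3 C_0
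n^{-\theta} |w|)$. It remains to choose $n$ with $3 C_0 n^{-\theta}
\le \varepsilon$. \hfill \qed \\[3mm]
{\bf Proof of Theorem \ref{t1}, case $(a)$.} Let $m_L(\lambda)$ be the
largest modulus of an entry of any of the matrices $(A(w, 1) -
\lambda)^{-1}$ with $|w| = L$, and put $\varphi_L := L^{-1} \log m_L$.

Fix $\lambda \in U$, and let $u, \, v$ be as in Lemma \ref{l8} $(b)$.
Lemma \ref{l7}, applied to a cyclic rotation of $w$ with $k \le 4$,
gives $h(u) + h(v) \le h(w) + C L^{1 - \theta}$. Together with Lemmas
\ref{l8} $(b)$ and \ref{l9}, this yields
\[
\limsup_{L \to \infty} \varphi_L(\lambda) \le 0 \quad \mbox{for each}
\; \lambda \in U.
\]
The function $\varphi_L$ is continuous because $\cS^L$ is compact.
Being a supremum of subharmonic functions, it is therefore subharmonic
on $U$. An invertible matrix $X$ of order $mL$ satisfies $\|X^{-1}\|_2
\le \|X\|_2^{mL-1} / |\det X|$. So, by (\ref{e2}), the functions
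$\varphi_L$ are uniformly bounded from above on compact subsets of
$U$. Under these conditions, Hartogs' lemma (\cite{Hor}, Theorem
1.6.13) states that, for each compact $K \subset U$ and each
$\varepsilon > 0$, one has $\varphi_L \le \varepsilon$ on $K$ for all
large $L$. Thus Proposition \ref{p6} applies. \hfill \qed

\section{The spectrum of symmetric random operators on $\sZ^d$}
\label{s4}
Now let $d$ be arbitrary, and let $\cS$ be symmetric with a random
potential. The scalar rows and columns of a torus matrix are indexed
by the pairs $a = (x, j)$ with $x \in (\sZ / L\sZ)^d$ and $1 \le j \le
m$. By a {\em flip} at $a$ we mean the replacement of the potential
value $v \in \cV$ at $a$ by another value $v + \delta \in \cV$. A flip
adds $\delta$ to one diagonal entry, and it leads to a torus matrix
over $\cS$ again. If $G$ denotes the inverse of $A_L(\omega) -
\lambda$, then the flip multiplies $\det (A_L(\omega) - \lambda)$ by
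$1 + \delta G_{aa}$.
\begin{prop} \label{p10}
For each compact set $K \subset U$ there is a constant $C_1$ such
that, for all odd $L$ and all $\lambda \in K$, a flip changes $\log
|\det (A_L(\omega) - \lambda)|$ by at most $C_1$.
\end{prop}
{\bf Proof.} Let $L = 2n+1$. After a translation, the flip takes place
at $a = (0, j)$. We can regard the two configurations as periodic
extensions $\eta^{0,n}$ and $\tilde{\eta}^{0,n}$, where $\eta$ and
$\tilde{\eta}$ differ only in the potential value at $a$. Consider the
same flip on all smaller tori. For $0 \le k \le n$ put
\[
r_k(\lambda) := \frac{\det (A_{2k+1}(\tilde{\eta}^{0,k}) - \lambda)}
{\det (A_{2k+1}(\eta^{0,k}) - \lambda)}, \qquad
f_k := \log |r_k|.
\]
The functions $f_k$ are harmonic on $U$, and we have to estimate
$f_n$. One has
\[
r_k = 1 + \delta \, G_\eta^k(0, 0; \lambda)_{jj} \quad \mbox{and}
\quad 1/r_k = 1 - \delta \, G_{\tilde{\eta}}^k(0, 0; \lambda)_{jj}.
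\]
By Lemma \ref{l4}, both $r_k$ and $1/r_k$ are uniformly bounded on
$D$, and $|r_{k+1} - r_k| \le C e^{-ck}$ there. Hence
\[
|f_{k+1} - f_k| \le C e^{-ck} \quad \mbox{on} \; D.
\]
On the set $K'$ from Lemma \ref{l5}, estimate (\ref{e2}) gives
$|f_{k+1} - f_k| \le C (k+1)^d$. Consequently,
\[
|f_{k+1} - f_k| \le C e^{-c \theta k} (k+1)^{d(1 - \theta)} \quad
\mbox{on} \; K.
\]
These bounds are summable over $k$, and $f_0$ is uniformly bounded on
$K$ by (\ref{e2}). \hfill \qed \\[3mm]
{\bf Proof of Theorem \ref{t1}, case $(b)$.} Let $K \subset U$ be
compact, $\lambda \in K$ and $L$ odd, and put $G := (A_L(\omega) -
\lambda)^{-1}$. At each index there is a flip with $|\delta| \ge
\delta_0 := \frac{1}{2} \, \mbox{diam} \, \cV > 0$. Proposition
\ref{p10} gives $|1 + \delta G_{aa}| \le e^{C_1}$, so the diagonal
entries of $G$ are uniformly bounded.

For $a \neq b$, perform such flips at both $a$ and $b$, with
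increments $\delta$ and $\delta'$. The determinant is multiplied by
\[
(1 + \delta G_{aa}) (1 + \delta' G_{bb}) - \delta \delta' G_{ab}
G_{ba},
\]
and this factor has modulus at most $e^{2C_1}$. Torus matrices over
$\cS$ are symmetric, whence $G_{ab} = G_{ba}$ and
\[
|G_{ab}|^2 \le 2 e^{2C_1} \delta_0^{-2}.
\]
Thus all entries of $G$ are bounded independently of $L$, and
Proposition \ref{p6} applies. \hfill \qed

\section{Holes in the periodic spectrum} \label{s5}
Consider the weighted shifts on $l^p(\sZ)$ with weights 0 and 1. A
periodic operator of this kind is either nilpotent or the bilateral
shift, so $\Pi = \{0\} \cup \sT$. But one of the non-periodic
operators contains the unilateral shift as a direct summand, so
$\Sigma$ is the closed unit disc. Thus $\partial \Sigma$ cannot be
replaced by $\Sigma$ in case $(a)$ of Theorem \ref{t1}.

For regular alphabets we use the following lemma. The comparison of
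singular values with eigenvalues of slightly longer products, on which
its proof is based, goes back to \cite{AMS} and is used in the same
way in \cite{KaP}.
\begin{lemma} \label{l11}
Let $\cT \subset GL(N, \sC)$ be compact and $\varepsilon > 0$. Suppose
that, for every $L \ge 1$, no product of $L$ elements of $\cT$ has an
eigenvalue $\mu$ with $\big| \log |\mu| \big| < \varepsilon L$. Then
the operator
\[
(\xi_x) \mapsto (\xi_{x+1} - T_x \xi_x)
\]
is invertible on $l^p(\sZ, \sC^N)$ for each sequence $(T_x)$ in $\cT$.
\end{lemma}
{\bf Proof.} Bring $\cT$ to block triangular form with irreducible
diagonal blocks. The hypothesis passes to these blocks, and a
triangular operator with invertible diagonal entries is invertible. So
we can assume that $\cT$ is irreducible.

Let $\Lambda X$ denote the action of a matrix $X$ on the full exterior
algebra of $\sC^N$, and let $\sigma_i(X)$ and $\mu_i(X)$ be the
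singular values and the eigenvalues of $X$. For $t \in \sR$ put
\begin{align*}
\Phi(X, t) &:= \log \|\Lambda (e^{-t} X)\|_2 = \sum_i (\log
\sigma_i(X) - t)_+, \\
\Psi(X, t) &:= \log \varrho (\Lambda (e^{-t} X)) = \sum_i (\log
|\mu_i(X)| - t)_+ \le \Phi(X, t).
\end{align*}
For a word $w$ of length $L$ over $\cT$, let $T_w$ be the product of
its letters, and set
\[
Y_w := \Lambda (e^{-\varepsilon L} T_w) \otimes \Lambda
(e^{\varepsilon L} T_w).
\]
In characteristic zero, tensor products of completely reducible
finite-dimensional representations of a group are completely reducible
(Chevalley \cite{Che}). So the algebra spanned by the matrices $Y_w$,
the identity included, is semisimple, and the form $\tr (XY)$ is
non-degenerate on it. Choose finitely many words $f$ such that the
$Y_f$ span this algebra. Then
\[
\|Y_w\|_2 \le C \max_f |\tr Y_{wf}| \le C \max_f \varrho(Y_{wf}).
\]
By hypothesis, $\Psi(T_{wf}, \cdot)$ is affine on $[-\varepsilon |wf|,
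\, \varepsilon |wf|]$. Therefore
\[
\log \varrho(Y_{wf}) = 2 \Psi(T_{wf}, 0) \le 2 \Phi(T_{wf}, 0) \le
2 \Phi(T_w, 0) + C.
\]
Combining the last two estimates, we find
\[
\sum_i \big( \varepsilon L - |\log \sigma_i(T_w)| \big)_+ =
\Phi(T_w, \varepsilon L) + \Phi(T_w, -\varepsilon L) - 2 \Phi(T_w, 0)
\le C.
\]
Hence $|\log \sigma_i(T_w)| \ge \varepsilon L - C$ for all $i$ and all
long words $w$.

Adding a letter at either end of a word changes each $\log \sigma_i$
by a bounded amount. Passing from $u$ to $uv$ to $v$ letter by letter,
we see that the number $k$ of singular values greater than 1 is the
same for all long words. If $k = 0$ or $k = N$, then the products or
their inverses decay exponentially. Otherwise $\sigma_{k+1}(T_w) /
\sigma_k(T_w)$ decays exponentially in $L$, uniformly in $w$. By the
theorem of Bochi and Gourmelon \cite{BoG}, this implies that the
cocycle over $\cT^\sZ$ has a continuous invariant splitting into
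bundles of dimensions $k$ and $N - k$, the first dominating the
second. The angle between the bundles is bounded from below. So, up to
bounded factors, the $k$ largest singular values of a product are
those of its restriction to the first bundle, and the others are those
of its restriction to the second. Thus the first bundle is uniformly
expanded and the second uniformly contracted. In each case we have an
exponential dichotomy, and its Green's function inverts the operator.
\hfill \qed \\[3mm]
{\bf Proof of Theorem \ref{t2} $(a)$.} For a regular alphabet, the
matrices (\ref{e4}) are invertible. Put $T_s(\lambda) := -H_s^{-1}
F_s$. By (\ref{e5}), $A(\omega) - \lambda$ is invertible if the
operator in Lemma \ref{l11} with $T_x = T_{\omega_x}(\lambda)$ is
invertible. If $\omega$ is periodic, then $\lambda \in \spec
A(\omega)$ if and only if the product of the matrices
$T_{\omega_x}(\lambda)$ over a period has an eigenvalue of modulus 1.
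Replacing $\cS$ by $\cS^g$ multiplies each $T_s(\lambda)$ by $e^g$.

For an open disc $B$ with rational center and radius, let $O_B$ be the
set of all $g \in \sR$ such that $B$ meets the spectrum of a periodic
operator over $\cS^g$. This set is open, because eigenvalues of
matrices depend continuously on $g$. So its boundary is nowhere dense.
Let $g$ lie outside the union of these countably many boundaries, and
let $\lambda \notin \Pi(\cS^g)$. Choose $B \ni \lambda$ disjoint from
$\Pi(\cS^g)$. Then $g$ belongs neither to $O_B$ nor to its boundary,
so an interval $(g - \varepsilon, \, g + \varepsilon)$ misses $O_B$.
This implies the hypothesis of Lemma \ref{l11} for $\cT = \{ e^g
T_s(\lambda) : s \in \cS \}$. Hence $\lambda \notin \Sigma(\cS^g)$.
\hfill \qed \\[3mm]
{\bf Proof of Theorem \ref{t2} $(b)$.} We can take $p = 2$. Let $\cS'$
be the alphabet formed with $\cV_0$ in place of $\cV$, and let $B$ be
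pseudo-ergodic over $\cS'$. Put $\nu(\lambda) := \|(B -
\lambda)^{-1}\|$, with $\nu = \infty$ on $\spec B$. Every operator over
$\cS'$ is a limit operator of $B$, so its resolvent norm is at most
$\nu(\lambda)$. Every operator over $\cS$ differs from one over $\cS'$
by at most $\varepsilon$ in norm. Hence $\Sigma(\cS) \subseteq \{ \nu
\ge 1/\varepsilon \}$. The resolvent norm of a bounded Hilbert space
operator is subharmonic, and it is not constant on any open subset of
the resolvent set (see \cite{Glo,Sha}). So $\{ \nu \ge 1/\varepsilon
\}$ is the closure of $\{ \nu > 1/\varepsilon \}$, and it suffices to
show that the latter set lies in $\Pi(\cS)$.

Let $\nu(\lambda) > 1/\varepsilon$. The adjoint of $B - \lambda$ is
its complex conjugate. Hence there is a finitely supported $u$ with
$\|(B - \lambda) u\| < \varepsilon \|u\|$. Extending a large cube of
the configuration of $B$ periodically, we get a torus matrix $X$ over
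$\cS'$ such that $X - \lambda$ has a singular value $\sigma <
\varepsilon$. Since $X - \lambda$ is symmetric, Takagi's factorization
provides a vector $\psi \neq 0$ with $(X - \lambda) \psi = \sigma
\overline{\psi}$. Let $W$ be the diagonal matrix with entries $-\sigma
\overline{\psi_a} / \psi_a$, read as 0 if $\psi_a = 0$. Then $X + W$
is a torus matrix over $\cS$, and $(X + W) \psi = \lambda \psi$.
\hfill \qed

\section{Random band operators on $\sZ^2$ with nilpotent periodic
limit operators} \label{s6}
It is enough to prove Theorem \ref{t3} for $d = 2$, since the same
letters act on each of the parallel planes in $\sZ^d$. We need two
results on tilings.

The first is due to Berger \cite{Ber}. It is undecidable whether a
given finite set $\cW$ of Wang tiles admits a tiling of the plane, and
there are sets $\cW$ which admit a tiling but no periodic one.

The second is due to Kari \cite{Kar}. There is a finite set $\cD$ of
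tiles, each carrying one of the directions $\pm e_1, \, \pm e_2$,
together with a rule which declares a configuration in $\cD^{\sZ^2}$
valid or invalid at a site according to the $3 \times 3$ block around
this site. It has two properties:
\begin{itemize}
\item[(K1)] Some configuration is valid at every site.
\item[(K2)] In any configuration, an infinite path which follows the
directions and meets only valid sites visits all sites of arbitrarily
large squares.
\end{itemize}
{\bf Proof of Theorem \ref{t3}.} Let $\cW$ be a finite set of Wang
tiles, and consider configurations with values in $\cD \times \cW$.
Call a site {\em good} if the $\cD$-layer is valid there and if its
Wang tile matches those of its four neighbors.

We let a deterministic automaton with a finite set $\cQ$ of states
walk on $\sZ^2$. Starting at a site $x$ in its initial state, it makes
a fixed tour through the $3 \times 3$ block around $x$, stores the
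symbols it reads, and returns to $x$. If the stored symbols show that
$x$ is not good, it halts. Otherwise it takes one step in the
direction of the $\cD$-tile at $x$ and returns to its initial state.
Each step has length at most 1 and depends only on the current state
and on the symbol at the current site. From every state, the automaton
halts or reaches the initial state after a bounded number of steps.

Define an operator on $l^p(\sZ^2, \sC^\cQ)$ by sending the basis
vector $e_{x,q}$ to $e_{x',q'}$ if the automaton passes from $(x, q)$
to $(x', q')$, and to 0 if it halts. These operators are the
$A(\omega)$ over a finite alphabet of matrices with entries 0 and 1,
and this alphabet can be computed from $\cW$. Each column of
$A(\omega)^k$ has at most one non-zero entry, and each row has at most
$|\cQ| (2k+1)^2$ of them. So $\Sigma$ lies in the closed unit disc. By
(K2), a configuration which admits an infinite run of the automaton
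contains arbitrarily large squares of good sites.

If $\cW$ does not tile the plane, then there is no infinite run in any
configuration. By compactness, the lengths of all runs are bounded. So
all $A(\omega)$ are nilpotent, and $\Sigma = \{0\}$. If $\cW$ tiles
the plane, then (K1) provides a configuration $\omega$ in which all
sites are good. Then $\|A(\omega)^k\| \ge 1$ for all $k$, and the
spectral radius is 1. Berger's theorem now gives $(b)$.

For $(a)$, let $\cW$ tile the plane, but not periodically. A periodic
configuration with arbitrarily large squares of good sites would
contain a periodic tiling by $\cW$. So all runs in a periodic
configuration are finite. Up to translation there are only finitely
many of them, so $A(\omega)$ is nilpotent. Thus $\Pi = \{0\}$.

Given $k$, choose a periodic configuration $\omega$ which agrees with
an everywhere good configuration on a large square. It has a run which
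halts after $n \ge k$ steps. Let $b_0, \ldots, b_n$ be the basis
vectors along this run. They are distinct because the run halts. For
$0 < |\lambda| < 1$, the vector $u := \sum_{j=0}^n \lambda^{-j} b_j$
satisfies
\[
(A(\omega) - \lambda) u = -\lambda b_0, \qquad \|u\| \ge
|\lambda|^{-k}.
\]
Since $k$ is arbitrary, (\ref{e1}) shows that $\lambda \in \Sigma$. So
$\Sigma$ is the closed unit disc. \hfill \qed \\[3mm]
The alphabet from $(a)$ also shows that neither half of condition
$(b)$ in Theorem \ref{t1} suffices alone. First add a random potential
with values in $\cV = \{0, \, 1/2\}$. The torus matrices are still
triangular in a suitable order of the basis, so $\Pi = \cV$, whereas
$\Sigma$ contains the unit disc. Next replace each letter $s$ by $Z (s
\oplus s^T) Z^{-1}$, where $Z := ((1+i) I + (1-i) J)/2$ and $J$
interchanges the two summands. Since $Z^T = Z$ and $Z^2 = J$, the new
letters are symmetric, and the sets $\Sigma$ and $\Pi$ are unchanged.

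\section{Applications} \label{s7}
The spectral radius of a non-normal operator is in general only upper
semicontinuous, and Theorem \ref{t3} shows that it need not be
computable. Neither defect occurs in the setting of Theorem \ref{t1}.
Write $r(\cS)$ for the spectral radius of the pseudo-ergodic operators
over $\cS$.
\begin{coro} \label{c12}
For the alphabets which satisfy one of the conditions of Theorem
$\ref{t1}$, the following holds. \\[1mm]
$(a)$ $\mbox{\rm dist} \, (\lambda, \Sigma) = \mbox{\rm dist} \,
(\lambda, \Pi)$ for every $\lambda \notin \Sigma$. \\[1mm]
$(b)$ With $\|\cdot\|_\infty$ denoting the row sum norm,
\[
r(\cS) = \sup_L \; \max_{\omega \; L\mbox{\scriptsize \rm -periodic}}
\varrho(A_L(\omega)) = \inf_n \; \sup_\omega
\|A(\omega)^n\|_\infty^{1/n}.
\]
$(c)$ On this class of alphabets, with $d, \, m, \, R$ fixed, $r(\cS)$
is continuous with respect to the Hausdorff metric. For finite
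alphabets with entries in $\sQ(i)$, it can be computed to any
prescribed accuracy.
\end{coro}
{\bf Proof.} A point of $\Sigma$ which is nearest to $\lambda$, or
which has maximal modulus, lies in $\partial \Sigma$ and hence in
$\Pi$. This gives $(a)$ and the first equality in $(b)$. If $A$ is
pseudo-ergodic, then $\|A^n\|_\infty = \sup_\omega
\|A(\omega)^n\|_\infty$. Since $A^n$ has band width $O(n)$, its norms
on $l^p$ and on $l^\infty$ differ by at most a polynomial factor. So
the second equality follows from Gelfand's formula. By $(b)$, $r(\cS)$
is both a supremum and an infimum of continuous functions of $\cS$.
For a finite alphabet, each of these functions is a maximum over
finitely many finite patterns. One evaluates them until the lower and
upper bounds are close enough. \hfill \qed \\[3mm]
For instance, let $A$ be the discrete Laplacian on $\sZ^d$ plus an
independent, identically distributed, bounded complex potential. By
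Theorem \ref{t1}, every boundary point of its almost sure spectrum is
a limit of eigenvalues of finite matrices of the same model with
periodic boundary conditions. This is true in every dimension, and
also if the potential takes only two values. If the single-site
distribution has a disc as its support, then Theorem \ref{t2} shows
that every spectral point is such a limit.

Finally we return to the Fredholm index. Let $d = 1$, and let the
translates $\omega_{\cdot + x}$ with $x \to + \infty$ accumulate at
every configuration. Let $P$ be the projection onto the sites $x \ge
0$, and let $A_+$ be the compression of $A(\omega)$ to the range of
$P$. For $s \in \cS$, let $T(s)$ be the corresponding compression for
the constant configuration $s$, which is a block Toeplitz operator.
\begin{coro} \label{c13}
Let $U$ be a component of $\sC \setminus \Pi$. If $A_+ - \lambda$ is
Fredholm for one $\lambda \in U$, then it is Fredholm for all $\lambda
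\in U$, and
\[
\mbox{\rm ind} \, (A_+ - \lambda) = \mbox{\rm ind} \, (T(s) - \lambda)
\quad \mbox{for each} \; s \in \cS.
\]
\end{coro}
{\bf Proof.} The limit operators of $P (A(\omega) - \lambda) P + (I -
P)$ are $I$ and the operators $A(\eta) - \lambda$ with $\eta \in
\cS^\sZ$. So $A_+ - \lambda$ is Fredholm if and only if $\lambda
\notin \Sigma$, and the first assertion follows from Theorem \ref{t1}.
The index theorem in Section 3 of \cite{RR} states that, for a
Fredholm band operator on $l^p(\sZ, \sC^m)$, the compression to the
range of $P$ has the same index as the compression of each of its
limit operators at $+ \infty$. We apply it to $A(\omega) - \lambda$
and to the limit operator which belongs to the constant configuration
$s$. \hfill \qed

\begin{thebibliography}{99}
\bibitem{AMS}
{\sc H. Abels, G. A. Margulis, G. A. Soifer}, Semigroups containing
proximal linear maps. -- Israel J. Math. {\bf 91}(1995), 1 -- 30.
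\bibitem{Bar}
{\sc A. Barvinok}, Combinatorics and Complexity of Partition
Functions. -- Springer, Cham 2016.
\bibitem{BeW}
{\sc M. A. Berger, Y. Wang}, Bounded semigroups of matrices. -- Linear
Algebra Appl. {\bf 166}(1992), 21 -- 27.
\bibitem{Ber}
{\sc R. Berger}, The undecidability of the domino problem. -- Mem.
Amer. Math. Soc. {\bf 66}(1966).
\bibitem{BoG}
{\sc J. Bochi, N. Gourmelon}, Some characterizations of domination. --
Math. Z. {\bf 263}(2009), 221 -- 231.
\bibitem{CCL}
{\sc S. N. Chandler-Wilde, R. Chonchaiya, M. Lindner}, Eigenvalue
problem meets Sierpinski triangle: computing the spectrum of a
non-self-adjoint random operator. -- Oper. Matrices {\bf 5}(2011), 633
-- 648.
\bibitem{ChD}
{\sc S. N. Chandler-Wilde, E. B. Davies}, Spectrum of a Feinberg-Zee
random hopping matrix. -- J. Spectral Theory {\bf 2}(2012), 147 --
179.
\bibitem{ChH}
{\sc S. N. Chandler-Wilde, R. Hagger}, On symmetries of the
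Feinberg-Zee random hopping matrix. -- arXiv:1509.00791.
\bibitem{Che}
{\sc C. Chevalley}, Th\'eorie des groupes de Lie, Tome III. --
Hermann, Paris 1955.
\bibitem{Col}
{\sc M. J. Colbrook}, Pseudoergodic operators and periodic boundary
conditions. -- Math. Comp. {\bf 89}(2020), 737 -- 766.
\bibitem{Dav}
{\sc E. B. Davies}, Spectral theory of pseudo-ergodic operators. --
Comm. Math. Phys. {\bf 216}(2001), 687 -- 704.
\bibitem{DoS}
{\sc R. L. Dobrushin, S. B. Shlosman}, Completely analytical
interactions: constructive description. -- J. Stat. Phys. {\bf
46}(1987), 983 -- 1014.
\bibitem{FeZ}
{\sc J. Feinberg, A. Zee}, Non-Hermitian localization and
delocalization. -- Phys. Rev. E {\bf 59}(1999), 6433 -- 6443.
\bibitem{Gam}
{\sc D. Gamarnik}, Correlation decay and the absence of zeros property
of partition functions. -- Random Structures Algorithms {\bf
62}(2023), 155 -- 180.
\bibitem{Glo}
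{\sc J. Globevnik}, Norm-constant analytic functions and equivalent
norms. -- Illinois J. Math. {\bf 20}(1976), 503 -- 506.
\bibitem{Hag}
{\sc R. Hagger}, Symmetries of the Feinberg-Zee random hopping matrix.
-- Random Matrices Theory Appl. {\bf 4}(2015), 1550016.
\bibitem{Hor}
{\sc L. H\"ormander}, An Introduction to Complex Analysis in Several
Variables. -- Third edition, North-Holland, Amsterdam 1990.
\bibitem{Kar}
{\sc J. Kari}, Reversibility and surjectivity problems of cellular
automata. -- J. Comput. System Sci. {\bf 48}(1994), 149 -- 182.
\bibitem{KaP}
{\sc F. Kassel, R. Potrie}, Eigenvalue gaps for hyperbolic groups and
semigroups. -- J. Mod. Dyn. {\bf 18}(2022), 161 -- 208.
\bibitem{KiM}
{\sc W. Kirsch, F. Martinelli}, On the spectrum of Schr\"odinger
operators with a random potential. -- Comm. Math. Phys. {\bf
85}(1982), 329 -- 350.
\bibitem{KuS}
{\sc H. Kunz, B. Souillard}, Sur le spectre des op\'erateurs aux
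diff\'erences finies al\'eatoires. -- Comm. Math. Phys. {\bf
78}(1980), 201 -- 246.
\bibitem{LiR}
{\sc M. Lindner, S. Roch}, Finite sections of random Jacobi operators.
-- SIAM J. Numer. Anal. {\bf 50}(2012), 287 -- 306.
\bibitem{LiS}
{\sc M. Lindner, M. Seidel}, An affirmative answer to a core issue on
limit operators. -- J. Funct. Anal. {\bf 267}(2014), 901 -- 917.
\bibitem{RR}
{\sc V. S. Rabinovich, S. Roch}, The Fredholm index of locally compact
band-dominated operators on $L^p(\sR)$. -- arXiv:math/0604128.
\bibitem{RRS}
{\sc V. S. Rabinovich, S. Roch, B. Silbermann}, Limit Operators and
Their Applications in Operator Theory. -- Birkh\"auser, Basel 2004.
\bibitem{Reg}
{\sc G. Regts}, Absence of zeros implies strong spatial mixing. --
Probab. Theory Related Fields {\bf 186}(2023), 621 -- 641.
\bibitem{Sha}
{\sc E. Shargorodsky}, On the level sets of the resolvent norm of a
linear operator. -- Bull. London Math. Soc. {\bf 40}(2008), 493 --
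504.
\bibitem{TCE}
{\sc L. N. Trefethen, M. Contedini, M. Embree}, Spectra,
pseudospectra, and localization for random bidiagonal matrices. --
Comm. Pure Appl. Math. {\bf 54}(2001), 595 -- 623.
\end{thebibliography}
\end{document}
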